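# Optimal recovery of the two components of fractional Brownian motion in Brownian time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $n$ equally spaced values of the fractional Brownian motion in Brownian time $X\circ Y$ determine, up to a reflection, the clock $Y$ with uniform error $n^{-1/2}$ and the process $X$ with uniform error $n^{-H/2}$, apart from logarithmic factors. Both exponents are optimal.

## 1. Introduction

When a stochastic process is the composition of two independent ones, a basic question is whether the two can be told apart from the result. We study this question for the *fractional Brownian motion in Brownian time* $Z=X\circ Y$. Here $X$ is a two-sided fractional Brownian motion with Hurst index $H\in(0,1)$, and $Y$ is an independent standard Brownian motion on $\mathbb R_+$. The case $H=1/2$ is Burdzy's iterated Brownian motion [3, 4].

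Much of the work on $Z$ concerns its variations and the associated stochastic calculus, see [4, 5, 6, 11, 12, 14]. A recurring obstacle is that the values of $Z$ at fixed times mix the randomness of $X$ with that of $Y$. Khoshnevisan and Lewis [5] avoid it by sampling at the times $T_{0,m}=0$,
$$T_{k,m}=\inf\{s>T_{k-1,m}:\ |Y_s-Y_{T_{k-1,m}}|=2^{-m/2}\}.$$
With $H_q$ the $q$th Hermite polynomial, Zeineddine [14] found the finite-dimensional limits of
$$\mathcal V_m^{(q)}(t)=\sum_{k=0}^{\lfloor 2^mt\rfloor-1}H_q\big(2^{mH/2}(Z_{T_{k+1,m}}-Z_{T_{k,m}})\big).\tag{1.1}$$
The normalization is $2^{-m/4}$ for odd $q$ and $H\le 1/2$, and $2^{-3m/4}$ for even $q$ and $H<3/4$.

The times $T_{k,m}$ are read from $Y$, which an observer of $Z$ does not see. We ask how accurately $X$ and $Y$ can be separated using only
$$Z_0,\ Z_{1/n},\ Z_{2/n},\ \dots,\ Z_1 .\tag{1.2}$$
The pair $(X_{-\,\cdot},-Y)$ has the same law as $(X,Y)$ and produces the same $Z$, so the answer can only be up to this reflection.

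The closest earlier result is due to Burdzy [3]: for $H=1/2$, the complete trajectory of $Z$ determines $X$ and $Y$ up to reflection. We know of no rate for that result, and of no version for $H\ne1/2$. The discrete counterpart is scenery reconstruction, where a random colouring of $\mathbb Z$ is recovered from the colours seen by a random walk [1, 7, 8]; see [9] for a related continuous problem. For walks with bounded jumps, Matzinger and Rolles [10] recover a piece of scenery from polynomially many observations. In our problem the steps are Gaussian, no site is ever sampled twice, and we want the whole path and all of the scenery that it has visited.

Our main result is the following.

**Theorem 1.1.**

(1) *Let $0<h\le1/2$. There exist $\kappa=\kappa(h)$ and, for each $n$, a continuous process $(\widehat Y^n_t)_{t\in[0,1]}$ and a process $(\widehat X^n_x)_{x\in\mathbb R}$, computed from $h$ and (1.2) alone, with the following property. For every $H\in[h,1-h]$ there are random signs $\varepsilon_n$ such that, for all large $n$,*
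$$E\Big[\sup_{t\in[0,1]}\big|\widehat Y^n_t-\varepsilon_nY_t\big|\Big]\le(\log n)^\kappa\,n^{-1/2},\tag{1.3}$$
$$E\Big[\sup_{x\in Y([0,1])}\big|\widehat X^n_{\varepsilon_nx}-X_x\big|\Big]\le(\log n)^\kappa\,n^{-H/2}.\tag{1.4}$$

(2) *Neither exponent can be improved, even at one point and with $H$ known. Fix $H\in(0,1)$, $t\in(0,1]$ and $x\ne0$. If $y_n$ and $z_n$ are measurable functions of (1.2), then*
$$\lim_{\alpha\downarrow0}\limsup_{n\to\infty}P\Big(\min_\pm|y_n\mp Y_t|\le\alpha n^{-1/2}\Big)=0,\tag{1.5}$$
$$\lim_{\alpha\downarrow0}\limsup_{n\to\infty}P\Big(\min_\pm|z_n-X_{\pm x}|\le\alpha n^{-H/2}\Big)=0.\tag{1.6}$$

Sampling $Y$ itself at the times $k/n$ leaves a uniform error of order $(\log n/n)^{1/2}$. Thus (1.3) says that composition with the unknown rough function $X$ costs at most a power of the logarithm.

One might have expected the rate $n^{-1/4}$. The path of $Y$ visits about $\sqrt n$ intervals of length $n^{-1/2}$, and measuring its range through the variation of $X$ at that resolution would leave fluctuations of this size. We instead use $X$ only to recognize places, and we measure the distances between places through travel times of $Y$. The measurements are arranged so that their biases telescope and their remaining errors form a martingale.

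Two ideas are borrowed. Identifying places by the heights of local extrema is in the spirit of [3]. Using the observations to build stopping times at which the walk is near a known place is a basic device of [7, 8, 10].

As a consequence, the variations (1.1) become observable.

**Corollary 1.2.** *Let $H\in(0,1)$.*

(1) *For every $t>0$, the path $Z|_{[0,t]}$ almost surely determines $Y|_{[0,t]}$ and $X|_{Y([0,t])}$ up to reflection. In particular, the $T_{k,m}$ are stopping times of the completed filtration of $Z$.*

(2) *Take $h\le\min(H,1-H)$. Define $\widehat T_{k,m}$ from $\widehat Y^n$ as $T_{k,m}$ is defined from $Y$. Let $\widehat{\mathcal V}^{(q)}_m$ be (1.1) with $Z_{T_{k,m}}$ replaced by $\widehat X^n(\widehat Y^n(\widehat T_{k,m}))$, and $0$ if a required time does not exist. If $m=m_n\to\infty$ and $2^m\le n^{H/3}$, then for all $q\ge1$ and $t_0<1$,*
$$2^{-m/4}\sup_{t\le t_0}\big|\widehat{\mathcal V}^{(q)}_m(t)-\mathcal V^{(q)}_m(t)\big|\longrightarrow0\quad\text{in probability.}$$
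*Hence the limit theorems of [14] hold on $[0,1)$ for these statistics of (1.2).*

**Remark.** The estimators are explicit, but our exponent $\kappa$ is large. We do not determine the exact logarithmic factors in (1.3) and (1.4).

Section 2 gathers the estimates that we need. Section 3 contains the proofs of the theorem and of the corollary.

## 2. Preliminaries

### 2.1. Scaling and notation

The pair $(n^{H/2}X_{x/\sqrt n},\sqrt n\,Y_{t/n})$ has the same law as $(X,Y)$. Until the end of Section 3.2 we work with this rescaled pair and keep the same letters. The data are then $Z_0,Z_1,\dots,Z_n$, up to a positive factor that depends on $H$. This factor is harmless: our estimator of $Y$ is unchanged when all data are multiplied by a positive constant, and our estimator of $X$ always returns one of the data.

Fix $h$ and $H\in[h,1-h]$, let $n$ be large, and put
$$L=\log n,\quad J=\lceil L\rceil,\quad\Lambda=\lceil L^{1/h}\rceil,\quad\ell=\Lambda^{\lceil62/h\rceil},$$
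$$T=\ell^2\Lambda^{20},\quad r=\ell\Lambda^9,\quad R=L\sqrt T.$$
Note that $\Lambda\ge L^2$ and $\Lambda^H\ge L$.

Positive constants $c,C$ may depend on $H$ and $h$. We write $A\preceq B$ if $A\le L^aB$ for all large $n$, with $a$ depending only on $h$. An event is *overwhelming* if its complement has probability $O(n^{-p})$ for every $p$. We set $\mathcal F_t=\sigma(X;\,Y_s,s\le t)$.

The *windows* are the time intervals $W_i=[(i-1)T,iT]$, $1\le i\le n/T$, and $I_i=Y(W_i)$ is the range of $Y$ on $W_i$. Each window is divided into $\Lambda^{20}$ closed *cells* of duration $\ell^2$.

### 2.2. Some path estimates

**Lemma 2.1.** *The following properties hold with overwhelming probability.*

- (Y1) *$|Y_t-Y_s|\le L(|t-s|\vee1)^{1/2}$ for all $s,t\in[0,n]$.*
- (Y2) *$|I_i|\ge10r$ for all $i$, and $|Y([0,\Lambda^{10}])|\ge\Lambda^4$.*
- (X1) *$|X_x-X_y|\le L(|x-y|\vee n^{-1})^H$ for all $x,y\in[-n,n]$.*
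- (X2) *For $b\in\{\Lambda^3,\ell\Lambda^3,\ell\Lambda^7\}$, every subinterval of $[-n,n]$ of length $\Lambda b$ contains three points $x-b,x,x+b$ with $X_x\ge\max(X_{x-b},X_{x+b})+b^H$.*

*Proof.* By scaling and Fernique's theorem, the oscillation of $X$ on $[js,(j+2)s]$ exceeds $Ls^H/2$ with probability at most $Ce^{-cL^2}$. A union bound over $j$ and over dyadic $s\in[1/n,4n]$ gives (X1), and (Y1) is proved in the same way. Property (Y2) follows from $P(|Y([0,1])|\le a)\le Ce^{-c/a^2}$, since $r/\sqrt T=1/\Lambda$.

For (X2), let $k=\lfloor\Lambda/2\rfloor-1$. Let $g_1,\dots,g_{2k}$ be consecutive increments of $X$ along $b\mathbb Z$, divided by $b^H$. With $\psi(x)=1\wedge(x-1)_+$, put
$$F=\sum_{i=1}^k\psi(g_{2i-1})\psi(-g_{2i}).$$
Then $EF=ck$, and $F$ is a $\sqrt{2k}$-Lipschitz function of $(g_i)$. Summing the correlations along a row shows that the covariance matrix of $(g_i)$ has norm at most $Ck^{1-2h}$. Gaussian concentration gives $P(F=0)\le e^{-ck^{2h}}\le e^{-c'L^2}$. If $F>0$, the required three points exist. A union bound over the starting point concludes the proof. ∎

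Under (Y1) we have $|I_i|\le R$ and $Y([0,n])\subset[-n/2,n/2]$. Our unit for measuring the data will be
$$\omega=\max_{0\le k\le\Lambda^{10}}Z_k-\min_{0\le k\le\Lambda^{10}}Z_k,$$
where $k$ is an integer. It is $\mathcal F_T$-measurable, and on the event of Lemma 2.1,
$$L^2\le\omega\le\Lambda^{7H}.\tag{2.1}$$
Indeed, (Y1) and (X1) give $\omega\le L(L\Lambda^5)^H$. By (Y2) and (X2), the set $Y([0,\Lambda^{10}])$ contains two points at which the values of $X$ differ by at least $\Lambda^{3H}\ge L^3$. Each is within $L$ of some $Y_k$, so $\omega\ge L^3-2L^2$.

### 2.3. Anti-concentration of maxima

**Lemma 2.2.** *Let $A_1,\dots,A_k$ be compact intervals at distance more than $1$ from one another and from a set $B$, and at distance more than $1/2$ from $0$. Let $A_p'\subset A_p$ be finite and nonempty, and let $g_p$ be measurable functions of $X|_B$. Then, for $\alpha>0$,*
$$P\Big(\big|\max_{A'_p}X-g_p\big|\le\alpha\text{ for all }p\le k\Big)\le(C\alpha)^k.$$

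*Proof.* Fix a smooth probability density $\varphi$ supported in $[-1/4,1/4]$. Let $f_p$ be its convolution with the indicator of the $1/4$-neighbourhood of $A_p$. Then $f_p=1$ on $A_p$, and $f_p$ vanishes at $0$, on $B$ and on the other intervals. We have
$$f_p(x)=\frac1{2\pi}\int(e^{ixu}-1)\widehat f_p(u)\,du,$$
$$E[X_xX_y]=c_H\int(e^{ixu}-1)(e^{-iyu}-1)|u|^{-2H-1}du.$$
By the Cauchy–Schwarz inequality and the Riesz theorem, there is $\zeta_p$ in the closed linear span of $X$ with $E[\zeta_pX_x]=f_p(x)$ for all $x$, and
$$E\zeta_p^2\le C\int|\widehat f_p|^2|u|^{2H+1}du\le4C\int|\widehat\varphi|^2|u|^{2H-1}du\le C'.$$

The covariance matrix $\Gamma$ of $(\zeta_p)$ is invertible, since the $f_p$ are linearly independent. Put $\beta=\Gamma^{-1}\zeta$. A covariance computation shows that $X^\perp=X-\sum_p\beta_pf_p$ is independent of $\beta$. The density of $\beta$ is at most $(\det\Gamma)^{1/2}\le C^k$, by Hadamard's inequality. Finally, $\max_{A_p'}X-g_p$ equals $\beta_p$ plus a function of $X^\perp$. Conditioning on $X^\perp$ gives the result. ∎

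### 2.4. Two occupation estimates

**Lemma 2.3.** *Let $1/\ell\le\eta\le1$, let $\tau$ be a finite stopping time, and put $z=Y_\tau$. Given $\mathcal F_\tau$, the probability that $Y$ leaves $(z-\ell,z+\ell)$ before an integer time $k\ge\tau$ with $|Y_k-z|\le\eta$ has occurred is at most $C(\ell\eta)^{-1/2}$.*

*Proof.* Cut the path after $\tau$ into successive attempts. An attempt starts at $z$, runs for one unit of time, and ends at the next visit to $z$. At its first integer time it is within $\eta$ of $z$ with conditional probability at least $\eta/3$. It reaches distance $\ell$ from $z$ with conditional probability at most $2/\ell$, by Doob's inequality and gambler's ruin. So for every $j$ the probability in question is at most $(1-\eta/3)^j+2j/\ell$. Take $j=\lceil(\ell/\eta)^{1/2}\rceil$. ∎

Now let $U\ge4$ and $\sigma$ be integers with $U\preceq1$ and $U\le\sigma\le n^2$. For $u\in\mathbb Z$, put
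$$Q_u=[(u-2)\sigma,(u+2)\sigma],\qquad\tau_u=\inf\{t:\ Y([0,t])\supset Q_u\}.$$
Call $Q_u$ *poor* if $\tau_u\le n$ and some unit interval $[k,k+1]\subset Q_u$, $k\in\mathbb Z$, contains fewer than $\sigma$ of the points $Y_{sU}$ with $s\in\mathbb N$ and $\tau_u\le sU\le n-U$.

**Lemma 2.4.** *The expected number of poor intervals is $\preceq1$, uniformly in $\sigma$.*

*Proof.* After $\tau_u$, perform $K=UJ^2$ rounds. In each round we wait until $Y$ hits $u\sigma$, and then let it run for time $\sigma^2$.

Fix a unit interval in $Q_u$, and count the times $sU$ in the second half of a run at which $Y$ lies in it. This count has conditional mean of order $\sigma/U$. After any such visit, the expected number of further visits is at most $\sum_{v\le\sigma^2/U}(vU)^{-1/2}\le2\sigma/U$. The second moment is therefore at most $C(\sigma/U)^2$. By the Paley–Zygmund inequality, the count is at least $c\sigma/U$ with conditional probability at least $c$. A binomial bound shows that, except with probability $4\sigma e^{-cL^2}$, the $K$ rounds give at least $\sigma$ visits to every unit interval of $Q_u$.

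Each wait starts at mean distance at most $2\sigma$ from $u\sigma$, so it exceeds $t$ with probability at most $2\sigma/\sqrt t$. Hence the rounds last longer than $t$ with probability at most $3K^{3/2}\sigma/\sqrt t$; this bound is trivial when $t<2K\sigma^2$. It follows that, on $\{\tau_u\le n\}$,
$$P(Q_u\text{ is poor}\mid\mathcal F_{\tau_u})\preceq\frac{\sigma}{(\sigma^2+n-\tau_u)^{1/2}}.$$

At time $\tau_u$ the process $Y$ is at an endpoint of $Q_u$. So the expected number of $u$ with $\tau_u\in[n-t,n]$ is at most $C(1+\sqrt t/\sigma)$. Apply this with $t=4^j\sigma^2$ and sum over the $O(L)$ relevant values of $j\ge0$. ∎

### 2.5. A martingale inequality and a Green function

**Lemma 2.5.** *Let $(\zeta_s)_{s\le n}$ be martingale differences with $|\zeta_s|\le b\chi_s$, where $b>0$ is a constant and $\chi_s\in\{0,1\}$ is predictable. With probability at least $1-2ne^{-L^2/2}$,*
$$\Big|\sum_{s\le t}\zeta_s\Big|\le bL\Big(\sum_{s\le t}\chi_s\Big)^{1/2}\quad\text{for all }t\le n.$$

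*Proof.* By Hoeffding's lemma, $\exp\big(\mu\sum_{s\le t}\zeta_s-\frac12\mu^2b^2\sum_{s\le t}\chi_s\big)$ is a supermartingale. If the bound fails when $\sum_{s\le t}\chi_s=k$, then one of the two supermartingales with $\mu=\pm L/(b\sqrt k)$ exceeds $e^{L^2/2}$. Use the maximal inequality and sum over $k\le n$. ∎

Let $p_t$ denote the $\mathcal N(0,t)$ density.

**Lemma 2.6.** *Suppose that $0<\lambda\le T^{-1/2}$ and $1/\lambda\preceq1$. Let $\theta=e^{-\lambda^2T/2}$, and let $V\ge L^2/(\lambda^2T)$ be an integer. Uniformly in $y\ge L^2\sqrt T$,*
$$\sum_{u=1}^{V-1}\theta^up_{uT}(y)=\frac{e^{-\lambda y}}{\lambda T}+O(e^{-L^2/3}).$$

*Proof.* The function $t\mapsto e^{-\lambda^2t/2}p_t(y)\mathbf 1_{t>0}$ is a Schwartz function. Its Fourier transform at $\nu$ is $e^{-yz}/z$, where $z=(\lambda^2+2i\nu)^{1/2}$. Poisson summation gives
$$\sum_{u\ge1}\theta^up_{uT}(y)=\frac1T\sum_{k\in\mathbb Z}\frac{e^{-yz_k}}{z_k},\qquad z_k=(\lambda^2+4\pi ik/T)^{1/2}.$$
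Since $\operatorname{Re}z_k\ge(2\pi|k|/T)^{1/2}$, the terms with $k\ne0$ contribute $O(e^{-L^2})$. The terms with $u\ge V$ contribute at most $\theta^V/(1-\theta)\preceq e^{-L^2/2}$. ∎

## 3. Proof of Theorem 1.1

### 3.1. Proof of (1.3) and (1.4)

After rescaling, we must recover $Y$ on $[0,n]$, and $X$ on its range, with expected uniform errors $\preceq1$.

#### Step 1: recognizing a place

For a cell $\mathsf c$, let $\underline Z_{\mathsf c}$ and $\overline Z_{\mathsf c}$ be the smallest and largest of the $Z_k$, $k\in\mathsf c\cap\mathbb Z$. Put $\delta=\Lambda^{-60}$. For $j<i$, write $i\sim j$ if $W_i$ contains $J$ cells $\mathsf c$ such that:

- the intervals $[\underline Z_{\mathsf c},\overline Z_{\mathsf c}]$ are at distance more than $\omega$ from one another;
- each $\overline Z_{\mathsf c}$ is within $\delta\omega$ of $\overline Z_{\mathsf c'}$ for some cell $\mathsf c'$ of $W_j$.

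**Proposition 3.1.** *With overwhelming probability, for all $j<i\le n/T$,*
$$|I_i\cap I_j|\ge r\ \Longrightarrow\ i\sim j\ \Longrightarrow\ \operatorname{dist}(I_i,I_j)\le1.\tag{3.1}$$

*Proof.* We may work on the event of Lemma 2.1.

*Second implication.* Suppose that $i\sim j$ and $\operatorname{dist}(I_i,I_j)>1$. The ranges $Y(\mathsf c)$ of the $J$ cells are at distance more than $1$ from one another. Otherwise two of these cells would contain sample points at distance at most $2L+1$, and the corresponding data would differ by at most $L(2L+1)^H\le L^2\le\omega$. In particular, at most one of the ranges is within $1/2$ of the origin. Discard one cell so that none is.

Now condition on $Y$. There are at most $\Lambda^{40(J-1)}$ choices for the remaining cells and their partners in $W_j$. For each choice with the separation just described, apply Lemma 2.2 with $B=I_j$ and $\alpha=\delta\Lambda^7$, which is at least $\delta\omega$ by (2.1). Summing also over $i$ and $j$, we obtain the bound $n^2(C\Lambda^{-13})^{J-1}$. This is smaller than any power of $1/n$.

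*First implication.* Condition on a path $X$ satisfying (X1) and (X2). Put $w=(\ell\Lambda^5)^H$. By (X1), the values of $X$ at two points within distance $\ell\Lambda^4$ differ by at most $w$. Call $z$ a *peak* if $X_z$ is the maximum of $X$ on $[z-\ell\Lambda,z+\ell\Lambda]$.

Every subinterval of $[-n/2,n/2]$ of length $\ell\Lambda^4$ contains a peak. To see this, take $x$ from (X2) with $b=\ell\Lambda^3$, and let $z$ maximize $X$ on $[x-b,x+b]$. Within distance $\ell\Lambda$ of either endpoint, $X$ exceeds its value at that endpoint by at most $L(\ell\Lambda)^H\le b^H$. So $z$ is a peak.

Consider a grid interval $Q=[pr/2,(p+1)r/2]\subset[-n/2,n/2]$, $p\in\mathbb Z$. By (X2), on its central part of length $\ell\Lambda^8$ the oscillation of $X$ is at least $(\ell\Lambda^7)^H\ge L^2w$. By continuity, this part contains $3J$ points whose values are at least $5w$ apart. Choose a peak within $\ell\Lambda^4$ of each. These $3J$ peaks have heights at least $3w$ apart, so they are more than $\ell\Lambda^4$ apart. Their $\ell$-neighbourhoods lie in $Q$.

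Put $\eta=\Lambda^{-61/h}$, so that $L\eta^H\le\delta$ and $\ell\eta\ge\Lambda$. Say that $W_i$ *misses* a peak $z$ if $I_i\supset[z-\ell,z+\ell]$ but $|Y_k-z|>\eta$ for all integers $k\in W_i$. In that case, after its first visit to $z$ in $W_i$, the path leaves $(z-\ell,z+\ell)$ before the end of $W_i$. So the event of Lemma 2.3 occurs from that first visit.

For different peaks, the time intervals from first visit to exit are disjoint. Applying the lemma in the order in which the peaks are hit, we find that $J$ given peaks of $Q$ are all missed with probability at most $(C\Lambda^{-1/2})^J$. There are at most $8^J$ choices of these peaks, and at most $n^2$ choices of $(i,Q)$. Thus, with overwhelming probability, each window misses fewer than $J$ peaks of each $Q$.

If $|I_i\cap I_j|\ge r$, the intersection contains some $Q$. At least $J$ of its peaks are then within $\eta$ of a sample point of both windows. Let $\mathsf c$ be a cell containing such a sample for the peak $z$. By (Y1), $Y(\mathsf c)\subset[z-\ell\Lambda,z+\ell\Lambda]$, and so
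$$X_z-\delta\le\overline Z_{\mathsf c}\le X_z,\qquad\underline Z_{\mathsf c}\ge X_z-w.$$
The two cells attached to one peak have maxima within $\delta\le\delta\omega$ of each other. Cells attached to different peaks have intervals $[\underline Z_{\mathsf c},\overline Z_{\mathsf c}]$ at distance at least $2w>\omega$. Hence $i\sim j$. ∎

Let $\Omega_0$ be the overwhelming event on which Lemma 2.1 and (3.1) hold.

#### Step 2: a chain of landmarks

Make $\{1,\dots,i\}$ into a graph by joining consecutive integers and all pairs related by $\sim$. Let $d_i$ be the graph distance. It is determined by the data up to time $iT$. Put
$$D=9+\lceil2LR/r\rceil,\qquad\rho=5DR.$$
We claim that on $\Omega_0$, for $j,k\le i$,
$$\operatorname{dist}(I_j,I_k)>2DR\ \Longrightarrow\ d_i(j,k)>D\ \Longrightarrow\ \operatorname{dist}(I_j,I_k)>2LR.\tag{3.2}$$

The first implication holds because ranges have length at most $R$, and adjacent vertices have ranges at distance at most $1$.

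For the second, we first show that $d_i(j,k)\le3$ when $I_j$ and $I_k$ share a point $x$. This is clear if they overlap in length at least $r$. Otherwise, by (Y2), we may assume that $I_j\supset[x-2r,x]$ and $I_k\supset[x,x+2r]$. Then some time interval in $[0,iT]$ has range exactly $[x-2r,x+2r]$. It contains no whole window, so it lies in the union of two consecutive windows. One of these overlaps $I_j$, and one overlaps $I_k$, in length at least $r$. Hence $d_i(j,k)\le3$.

If $I_j$ and $I_k$ are at distance $s>0$, take a minimal cover of the gap by intervals among $I_1,\dots,I_i$. Each point lies in at most two members, and at most two members extend outside the gap. So there are at most $2+s/(5r)$ members, and $d_i(j,k)\le9+s/r$. This proves (3.2).

We now read the windows in order. We maintain a list of *landmarks*, labelled by consecutive integers $j_-,\dots,j_+$, and a *pointer* $\iota_i$ to one of these labels. Landmark $j$ is a window $W_{a_j}$, and a later window $W_i$ *detects* $j$ if $i\sim a_j$. Start with the single landmark $0$, with $a_0=1$ and $\iota_1=0$. For $i\ge2$, proceed as follows.

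1. Let $\iota_i$ be the smallest label detected by $W_i$, or $\iota_{i-1}$ if there is none.
2. If $\iota_i=j_+$ and $d_i(i,k)>D$ for all $k\le a_{j_+}$, make $W_i$ a landmark with label $j_++1$.
3. If instead $\iota_i=j_-<j_+$ and $d_i(i,k)>D$ for all $k\le\max(a_{j_-},a_1)$, make $W_i$ a landmark with label $j_--1$.
4. If a landmark was created, move $\iota_i$ to its label.

Let $x_j$ be the midpoint of $I_{a_j}$. It is used only in the analysis. On $\Omega_0$, (3.1) and (Y2) give, for $i>a_j$,
$$x_j\in I_i\ \Longrightarrow\ W_i\text{ detects }j\ \Longrightarrow\ I_i\subset[x_j-2R,x_j+2R].\tag{3.3}$$

Set $\varepsilon=-1$ if landmark $1$ exists and $x_1<x_0$, and $\varepsilon=1$ otherwise. Reflection of $(X,Y)$ preserves the law and the data, and maps $\{\varepsilon=-1\}$ into $\{\varepsilon=1\}$. It is therefore enough to bound the errors on $\{\varepsilon=1\}$.

**Lemma 3.2.** *On $\Omega_0\cap\{\varepsilon=1\}$, after $W_i$ has been read:*

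(a) *$2LR\le x_{j+1}-x_j\le\rho$ for $j_-\le j<j_+$;*

(b) *$Y([0,iT])\subset[x_{j_-}-\rho,\ x_{j_+}+\rho]$;*

(c) *$I_i\subset(x_{\iota_i-1},x_{\iota_i+1})$, where $x_{j_--1}=-\infty$ and $x_{j_++1}=+\infty$.*

*In particular, $|Y_{iT}-x_{\iota_i}|\le\rho$.*

*Proof.* We prove (c) and the lower bound in (a) by induction on $i$. If $W_i$ detects a landmark, then (c) holds after rule 1 by (3.3). If it detects none, then $I_i$ contains no $x_j$ and meets $I_{i-1}$, so (c) again holds after rule 1.

Suppose that $W_i$ becomes landmark $j+1\ge1$. By (3.2), $I_i$ is at distance more than $2LR$ from the interval $Y([0,a_jT])$. It lies to the right of that interval. For $j=0$ this is because $\varepsilon=1$. For $j\ge1$ it is because that interval contains $x_{j-1}$, while $I_i\subset(x_{j-1},\infty)$. So $x_{j+1}>x_j+2LR$, and (c) holds for the new pointer. New landmarks on the left are treated in the same way.

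For the upper bounds, let $e_j=\max_{[0,a_jT]}Y$, $j\ge0$. While $j$ is the largest label, a window with $\min I_i>e_j+2DR$ would have pointer $j$ by (c), and would become a landmark by (3.2). Hence $Y\le e_j+(2D+1)R$ on all windows preceding $W_{a_{j+1}}$, and
$$e_j\le x_{j+1}\le e_{j+1}\le e_j+(2D+2)R.$$
Since $e_0\le x_0+R$, we get $e_j\le x_j+(2D+2)R$ for all $j\ge0$. As $4D+4\le5D$, this proves the upper bounds in (a) and (b) on the right.

Before landmark $1$ is created, every range is within $2DR$ of $I_1$. So $Y\ge x_0-(2D+2)R$ up to and including its creation, and the same argument then applies on the left. ∎

#### Step 3: measuring the distance between consecutive landmarks

Put
$$\lambda=1/\rho,\qquad\theta=e^{-\lambda^2T/2},\qquad V=\lceil L^2\rho^2/T\rceil=\lceil25D^2L^4\rceil,\qquad U=VT.$$
Thus $\rho\le U\preceq1$. For $s\ge1$ with $(s+1)U\le n$, *slot* $s$ is the time interval $[sU,(s+1)U]$. The *score* of an existing landmark $j$ in this slot is
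$$G_s(j)=\sum_{u=0}^{V-1}\theta^u\,\mathbf 1\{W_{sV+u+1}\text{ detects }j\}\ \in[0,V].$$

*Edge* $j$ is the pair of landmarks $(j,j+1)$. It is *active* in slot $s$ if both landmarks exist at time $sU$ and $\iota_{sV}\in\{j-3,j-2\}$. At most two edges are active in a slot.

Let $\mathcal D$ be the set of powers of two in $[4V^8,2n]$. For $N\in\mathcal D$, let $\mathcal S_j(N)$ be the set of slots $s$ in which edge $j$ is active and the scores of $j$ in its earlier active slots sum to less than $N$. The event $\{s\in\mathcal S_j(N)\}$ belongs to $\mathcal F_{sU}$. Put
$$\Sigma_j=\sum_{s\in\mathcal S_j(N)}G_s(j),\qquad\Sigma_j'=\sum_{s\in\mathcal S_j(N)}G_s(j+1).$$
Edge $j$ is *$N$-complete* if $\Sigma_j\ge N$. In that case $\Sigma_j\le N+V$, and we estimate the length of the edge by
$$\widehat e_j(N)=\rho\log(\Sigma_j/\Sigma_j'),$$
or by $0$ if $\Sigma'_j=0$.

The quantity being estimated is not exactly $x_{j+1}-x_j$. It turns out to be a difference $\xi_{j+1}-\xi_j$ in which $\xi_j$ is attached to landmark $j$ alone, so the biases cancel along the chain.

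**Proposition 3.3.** *There are random variables $\xi_j$ with $|\xi_j-x_j|\preceq1$, and an overwhelming event $\Omega_1\subset\Omega_0$, such that the following holds on $\Omega_1\cap\{\varepsilon=1\}$ for all $N\in\mathcal D$.*

(a) *An edge that is active in at least $V^3N$ slots is $N$-complete.*

(b) *If $B$ is a set of at most $N$ consecutive $N$-complete edges, then*
$$\Big|\sum_{j\in B}\big(\widehat e_j(N)-(\xi_{j+1}-\xi_j)\big)\Big|\preceq1.$$

*Proof.* To use the Markov property without conditioning on $\Omega_0$, we modify the notion of detection. Say that $W_i$, $i>a_j$, *ideally detects* $j$ if $|Y_{(i-1)T}-x_j|\le2R$ and either $x_j\in I_i$ or $i\sim a_j$. Define $G_s^*(j)$ accordingly. By (3.3), $G^*=G$ on $\Omega_0$.

Given $\mathcal F_{(i-1)T}$, the probability of ideal detection is $\phi_j(Y_{(i-1)T})$. The random function $\phi_j$ is $\mathcal F_{a_jT}$-measurable and does not depend on $i$. It takes values in $[0,1]$, vanishes outside $[x_j-2R,x_j+2R]$, and is at least $c$ on $[x_j-\sqrt T,x_j+\sqrt T]$. Define $\xi_j$ by
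$$e^{-\lambda\xi_j}=\frac1{\lambda T}\int e^{-\lambda y}\phi_j(y)\,dy.$$
The properties of $\phi_j$ give
$$c\le e^{\lambda(x_j-\xi_j)}\le CDL^2,\tag{3.4}$$
and hence $|\xi_j-x_j|\preceq1$.

Call $(s,j)$ *regular* if edge $j$ is active in slot $s$ and
$$2LR\le x_j-Y_{sU}\le4\rho,\qquad0\le x_{j+1}-x_j\le\rho.$$
This condition is $\mathcal F_{sU}$-measurable. By Lemma 3.2, every active pair is regular on $\Omega_0\cap\{\varepsilon=1\}$.

For a regular pair and $k\in\{j,j+1\}$, the support of $\phi_k$ lies at least $LR=L^2\sqrt T$ to the right of $Y_{sU}$. The Markov property and Lemma 2.6 give
$$\begin{aligned}E[G_s^*(k)\mid\mathcal F_{sU}]&=\int\sum_{u=1}^{V-1}\theta^up_{uT}(y-Y_{sU})\,\phi_k(y)\,dy\\&=e^{\lambda(Y_{sU}-\xi_k)}+O(e^{-L^2/4}).\end{aligned}\tag{3.5}$$

By (3.4) and (3.5), $E[G^*_s(j)\mid\mathcal F_{sU}]\ge c$ for regular pairs. Apply Lemma 2.5 to the centred scores over the regular pairs, for each $|j|\le n$. Outside an event of probability smaller than any power of $1/n$, on $\Omega_0\cap\{\varepsilon=1\}$, the scores of $j$ in its first $k$ active slots sum to at least $ck-VL\sqrt k$. For $k=V^3N$ this is at least $N$. This proves (a), and also
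$$|\mathcal S_j(N)|\le V^3N.\tag{3.6}$$

Next put $\gamma_j=e^{\lambda(\xi_{j+1}-\xi_j)}$ and
$$\Delta_s(j)=\gamma_jG_s^*(j+1)-G_s^*(j).$$
For a regular pair, (3.4) gives $\gamma_j\le V$, so $|\Delta_s(j)|\le V^2$. The unknown starting point $Y_{sU}$ cancels in (3.5), and
$$E[\Delta_s(j)\mid\mathcal F_{sU}]=O(e^{-L^2/5}).$$
Let $M_j$ be the sum of the $\Delta_s(j)$ over those $s\in\mathcal S_j(N)$ for which $(s,j)$ is regular.

Fix $N$ and an integer interval $B\subset[-n,n]$, and group the terms of $\sum_{j\in B}M_j$ by slot. After centring, these are martingale differences bounded by $4V^2$. By (3.6), at most $V^3N|B|$ slots contribute. Lemma 2.5 and a union bound over $N$ and $B$ show that, after removing one more such exceptional event,
$$\Big|\sum_{j\in B}M_j\Big|\le V^4\sqrt{N|B|}\quad\text{for all }N\text{ and }B.\tag{3.7}$$
Let $\Omega_1$ be $\Omega_0$ with the two exceptional events removed. In particular, $|M_j|\le V^4\sqrt N\le N/2$.

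For an $N$-complete edge we have $\gamma_j\Sigma_j'=\Sigma_j+M_j$ and $N\le\Sigma_j\le N+V$. Therefore
$$\begin{aligned}\widehat e_j(N)-(\xi_{j+1}-\xi_j)&=-\rho\log\Big(1+\frac{M_j}{\Sigma_j}\Big)\\&=-\rho\frac{M_j}N+O\Big(\rho\,\frac{V|M_j|+M_j^2}{N^2}\Big).\end{aligned}$$
Sum over $j\in B$, where $|B|\le N$. By (3.7), the first term contributes at most $\rho V^4$, and the remainder at most $C\rho V^8$. This proves (b). ∎

#### Step 4: the estimators

Edges near the ends of the range have few active slots, so the choice of $N$ must vary along the chain. A *block* is a set $\{uN,\dots,(u+1)N-1\}$ with $u\in\mathbb Z$ and $N\in\mathcal D$. It is *complete* if all its elements are $N$-complete edges.

For an edge $j$, put $\widehat e_j=\widehat e_j(N)$, where $N$ is the size of the largest complete block containing $j$. Put $\widehat e_j=0$ if there is no such block. Define $\widehat x_0=0$ and $\widehat x_{j+1}-\widehat x_j=\widehat e_j$.

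Let $\widehat Y_0=0$, and let $\widehat Y_{iT}$ be the point of $[-n,n]$ nearest to $\widehat x_{\iota_i}$. Interpolate linearly, and keep $\widehat Y$ constant after the last window. Finally, let $\widehat X_x=Z_k$, where $k\in\{0,\dots,n\}$ is the smallest minimizer of $|\widehat Y_k-x|$.

Let $\mathcal K$ be the number of incomplete blocks that contain at least one edge. Maximal complete blocks are disjoint, and each has an incomplete parent. So there are at most $2\mathcal K$ of them. An edge in no complete block lies in an incomplete block of the smallest size, so there are at most $8V^8\mathcal K$ such edges. For each of these, $|\xi_{j+1}-\xi_j|\preceq1$.

Split the edges between $0$ and $j$ according to the maximal complete blocks. Proposition 3.3(b) gives $|\widehat x_j-(\xi_j-\xi_0)|\preceq1+\mathcal K$ for all $j$. Together with $|\xi_j-x_j|\preceq1$, $|x_0|\le R$, Lemma 3.2 and (Y1), this yields
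$$\mathcal E:=\sup_{t\le n}|\widehat Y_t-Y_t|\preceq1+\mathcal K\quad\text{on }\Omega_1\cap\{\varepsilon=1\}.\tag{3.8}$$

#### Step 5: counting incomplete blocks

Work on $\Omega_1\cap\{\varepsilon=1\}$. Fix $N\in\mathcal D$, and use the intervals $Q_u$ of Lemma 2.4 with $\sigma=U^3N$. To a block $B$ of size $N$ containing an edge $j$, associate an integer $u$ with $|x_j-u\sigma|\le\sigma/2$. By Lemma 3.2(a), the number of blocks associated with a given $u$ is $\preceq1$.

We claim that $B$ is complete if $\tau_u\le n$ and $Q_u$ is not poor. Note that $\sigma\ge(N+10)\rho$. By Lemma 3.2(a) and (b), at every time $sU\ge\tau_u$ the list contains all labels within $N+3$ of $j$, and their positions lie in $Q_u$.

Let $j'\in B$. The interval $(x_{j'-3},x_{j'-2})$ contains a unit interval with integer endpoints. Whenever $Y_{sU}$ lies in it and $sU\ge\tau_u$, Lemma 3.2(c) forces $\iota_{sV}\in\{j'-3,j'-2\}$, so edge $j'$ is active. This happens in at least $\sigma\ge V^3N$ slots. Proposition 3.3(a) proves the claim.

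If $\tau_u>n$, then $Q_u$ meets $Y([0,n])$ without being contained in it. It therefore contains an endpoint of that interval, which happens for at most ten values of $u$. Since $|\mathcal D|=O(L)$, Lemma 2.4 gives
$$E[\mathcal K;\ \Omega_1\cap\{\varepsilon=1\}]\preceq1.$$
By (3.8), the same bound holds for $\mathcal E$.

On this event, let $x\in Y([0,n])$, and let $k$ be the index defining $\widehat X_x$. Some sample point is within $L$ of $x$, so $|\widehat Y_k-x|\le\mathcal E+L$ and $|Y_k-x|\le2\mathcal E+L$. By (X1),
$$|\widehat X_x-X_x|\le L(2\mathcal E+L)^H\le L(2\mathcal E+L).$$

Outside $\Omega_1$, the two errors are at most $n+\sup_{[0,n]}|Y|$ and $2\sup_{[0,n]}|Z|$. Their second moments grow polynomially in $n$, so by the Cauchy–Schwarz inequality this event contributes $o(1)$. Undoing the scaling gives (1.3) and (1.4), with $\varepsilon_n=\varepsilon$. ∎

### 3.2. Proof of (1.5) and (1.6)

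We show that the first step of the sampled path cannot be recovered. We use two classical facts.

- Fractional Brownian motion has a jointly continuous local time [2].
- Its conditional variance at $a$, given its values at all $b$ with $|b-a|\ge s$, is at least $cs^{2H}$ for $0<s\le|a|$ [13].

In the rescaled picture, put
$$u=-Y_1,\qquad\widetilde X_y=X_{Y_1+y}-X_{Y_1},\qquad\widetilde Y_s=Y_{1+s}-Y_1.$$
These three objects are independent, and $\widetilde X$ is a fractional Brownian motion. Moreover,
$$Y_{1+s}=\widetilde Y_s-u,\qquad X_y=\widetilde X_{u+y}-\widetilde X_u,\qquad Z_{k+1}=\widetilde X_{\widetilde Y_k}-\widetilde X_u.$$
Hence all the data are measurable with respect to $\mathcal G=\sigma(\widetilde X,\widetilde Y,\widetilde X_u)$.

Fix $A>0$, and work under $P_A=P(\,\cdot\mid|u|\le A)$. Let $\mathcal L(v,dy)$ be the local time measure of $\widetilde X$ at level $v$. By the occupation formula, the conditional law of $u$ given $\mathcal G$ is proportional to
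$$\mathbf 1_{\{|y|\le A\}}\,e^{-y^2/2}\,\mathcal L(\widetilde X_u,dy).$$
It has no atoms. Let $u'$ be a conditionally independent copy of $u$ given $\mathcal G$. Then $u'\ne u$ almost surely, and the law of $(u,u')$ does not depend on $n$. Also, $(u,u')$ is conditionally independent of $\widetilde X$ given $\widetilde X|_{[-A,A]}$.

Let $\zeta$ be any $\mathcal G$-measurable variable. For $nt\ge1$, Jensen's inequality gives
$$\begin{aligned}P_A(|\zeta-Y_{nt}|\le\alpha)^2&\le E_A\big[P_A(|\zeta-Y_{nt}|\le\alpha\mid\mathcal G)^2\big]\\&\le P_A(|u-u'|\le2\alpha).\end{aligned}$$

Now let $y=\pm\sqrt n\,x$, with $n$ so large that $|y|\ge4A$. The point $u+y$ is at distance at least $|u-u'|$ from $[-A,A]\cup\{u'+y\}$. The same argument and the conditional variance bound give
$$\begin{aligned}P_A(|\zeta-X_y|\le\alpha)^2&\le P_A(|\widetilde X_{u+y}-\widetilde X_{u'+y}|\le2\alpha)\\&\le E_A\big[1\wedge C\alpha|u-u'|^{-H}\big].\end{aligned}$$

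Both right-hand sides are independent of $n$ and tend to $0$ with $\alpha$. Add the bounds for the two signs, let $\alpha\downarrow0$, and then let $A\to\infty$. Undoing the scaling gives (1.5) and (1.6). ∎

### 3.3. Proof of Corollary 1.2

We return to the original scale.

(1) By (1.3) and the Borel–Cantelli lemma, $\sup_{[0,1]}|\widehat Y^n-\varepsilon_nY|\to0$ almost surely along the powers of two. Since $Y_1\neq0$, the processes $\operatorname{sgn}(\widehat Y_1^n)\widehat Y^n$ converge uniformly to $\operatorname{sgn}(Y_1)Y$ along this sequence. The identity $X_{Y_s}=Z_s$ then determines $X$ on the range, up to the same reflection. Scaling extends this to any $[0,t]$. Finally, the $T_{k,m}$ are unchanged when $Y$ is replaced by $-Y$.

(2) Put $\Delta=2^{-m/2}$ and $\beta=n^{-1/2}L^{\kappa+1}$. With probability tending to one, the error in (1.3) is less than $\beta$, and the error in (1.4) is less than $n^{-H/2}L^{\kappa+1}$.

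Let $T_k'$ be the first time after $T_{k-1,m}$ at which $Y$ comes within $\beta$ of one of the two points $Y_{T_{k-1,m}}\pm\Delta$, and call this point $y_k$. Say that step $k$ is *safe* if $Y$ then goes a distance $\beta$ beyond $y_k$, at a time $T_k''$, before it moves to distance $\Delta/2$ from $y_k$. By gambler's ruin, a step is unsafe with probability at most $4\beta/\Delta$.

Since $2^m\beta/\Delta\to0$, the first $2^m$ steps are all safe with probability tending to one. Also $T_{\lfloor2^mt_0\rfloor+1,m}\to t_0<1$ in probability, by the law of large numbers. On the intersection of these events, induction on $k\le2^mt_0$ gives
$$Y_{T_{k,m}}=y_k,\qquad\widehat T_{k,m}\in[T_k',T_k''],\qquad\widehat Y^n(\widehat T_{k,m})=\varepsilon_ny_k.$$
Indeed, $\varepsilon_n\widehat Y^n$ cannot reach either of the points $Y_{T_{k-1,m}}\pm\Delta$ between $\widehat T_{k-1,m}$ and $T_k'$. During $[T_k',T_k'']$ it must reach $y_k$, and it cannot reach the other point.

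Consequently, each argument of $H_q$ in (1.1) changes by at most $2(2^m/n)^{H/2}L^{\kappa+1}$. Given $Y$, the original arguments are standard Gaussian, so with probability tending to one they are all bounded by $L$. Hence
$$2^{-m/4}\sup_{t\le t_0}\big|\widehat{\mathcal V}^{(q)}_m(t)-\mathcal V^{(q)}_m(t)\big|\le C_q\,L^{\kappa+q}\,2^{3m/4}(2^m/n)^{H/2}.$$
When $2^m\le n^{H/3}$, the right-hand side is at most $C_qL^{\kappa+q}n^{-H(3-2H)/12}$, which tends to zero. ∎

## References

[1] Benjamini, I. and Kesten, H. (1996). Distinguishing sceneries by observing the scenery along a random walk path. *J. Anal. Math.* **69** 97–135.

[2] Berman, S. M. (1973). Local nondeterminism and local times of Gaussian processes. *Indiana Univ. Math. J.* **23** 69–94.

[3] Burdzy, K. (1993). Some path properties of iterated Brownian motion. In *Seminar on Stochastic Processes, 1992*. Progr. Probab. **33** 67–87. Birkhäuser.

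[4] Burdzy, K. (1994). Variation of iterated Brownian motion. In *Measure-Valued Processes, Stochastic Partial Differential Equations, and Interacting Systems*. CRM Proc. Lecture Notes **5** 35–53. Amer. Math. Soc.

[5] Khoshnevisan, D. and Lewis, T. M. (1999). Stochastic calculus for Brownian motion on a Brownian fracture. *Ann. Appl. Probab.* **9** 629–667.

[6] Khoshnevisan, D. and Lewis, T. M. (1999). Iterated Brownian motion and its intrinsic skeletal structure. In *Seminar on Stochastic Analysis, Random Fields and Applications*. Progr. Probab. **45** 201–210. Birkhäuser.

[7] Löwe, M., Matzinger, H. and Merkl, F. (2004). Reconstructing a multicolor random scenery seen along a random walk path with bounded jumps. *Electron. J. Probab.* **9** 436–507.

[8] Matzinger, H. (2005). Reconstructing a two-color scenery by observing it along a simple random walk path. *Ann. Appl. Probab.* **15** 778–819.

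[9] Matzinger, H. and Popov, S. (2007). Detecting a local perturbation in a continuous scenery. *Electron. J. Probab.* **12** 637–660.

[10] Matzinger, H. and Rolles, S. W. W. (2003). Reconstructing a piece of scenery with polynomially many observations. *Stochastic Process. Appl.* **107** 289–300.

[11] Nourdin, I. and Peccati, G. (2008). Weighted power variations of iterated Brownian motion. *Electron. J. Probab.* **13** 1229–1256.

[12] Nourdin, I. and Zeineddine, R. (2014). An Itô-type formula for the fractional Brownian motion in Brownian time. *Electron. J. Probab.* **19**, no. 99.

[13] Pitt, L. D. (1978). Local times for Gaussian vector fields. *Indiana Univ. Math. J.* **27** 309–330.

[14] Zeineddine, R. (2015). Fluctuations of the power variation of fractional Brownian motion in Brownian time. *Bernoulli* **21** 760–780.
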